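\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\vp}{\varphi}
\newcommand{\cE}{{\cal E}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cM}{{\cal M}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\begin{document}
\title{\bf Unimodular covariance and causality:\\
continuous medium in the field\\ of the scalar graviton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gravity with unimodular covariance is studied for the most general
first-derivative interaction of the scalar graviton $\vp$ with a perfect
fluid. The linear interaction $F(n)\,U\cdot\partial\vp$ used previously
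is shown to be unstable or superluminal, unless it is a total divergence.
For a warm fluid with energy density $e(n)$, this interaction is proved
to have a completion which is stable and causal in every state if and
only if $F^2=O(e)$ at low density and $F=o(e)$ at high density. The
completion is constructed, and its Cauchy problem, gravity included, is
shown to be locally well posed. A consequence for the gravitational dark
matter is derived.
\end{abstract}

\section{Introduction}

General Relativity (GR) accounts for the observed Universe only when
supplemented by dark matter (DM). The latter has so far shown itself
through gravity alone, which suggests looking for it in the metric. If
the general covariance (GC) is reduced to the unimodular covariance (UC),
the metric acquires a propagating scalar. Pirogov~\cite{P} proposed this
scalar graviton $\vp$ as DM and developed a Lagrangian description of a
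continuous medium in its field.\footnote{For the UC theories in general,
see refs.~\cite{BD,ABGV}. For their later application to dark halos and
cosmology, see refs.~\cite{P2,BM}.} In that description, a fluid with
concentration $n$, 4-velocity $U^\mu$ and energy density $e(n)$ is
distorted by the term $F(n)\,U\cdot\partial\vp$. The formfactor $F$ is
arbitrary, and the higher powers of $\partial\vp$ are dropped.

The same interaction and its nonlinear extensions have since been widely
used in GR with a scalar field~\cite{PSC,BTW,KST}. For the general
Lagrangian, the ghost and gradient conditions and the sound speeds are
known on homogeneous backgrounds~\cite{KT,BGJP}. Such a Lagrangian also
describes a superfluid at finite temperature~\cite{N}. In the latter
field, causality has been deduced from thermodynamic stability in the
linear regime~\cite{G}, and nonlinear causality conditions have been
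obtained for particular models~\cite{FMG}. All these results test a given
Lagrangian in a given state. To our knowledge, they leave open which
interactions can belong to a theory that passes the test in all its
states, however large the density and the gradient of the field.

In the present paper, this question is answered for the interaction
of ref.~\cite{P}. Taken literally, the interaction fails the test for
every nontrivial $F$. Allowing arbitrary higher powers of $\partial\vp$,
we find the necessary and sufficient conditions on $F$ under which it can
be repaired. They prove to be just two bounds on the growth of~$F$.

In Sec.~2, the equations of motion are obtained. In Sec.~3, an exact
criterion of stability and causality is derived, valid at any spatial
gradient of $\vp$. The main result, on the causal completion, is proved
in Sec.~4, where the Cauchy problem and the DM are treated as well. The
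limits of the results are indicated in the Conclusion.

\section{Gravity}

\paragraph{Scalar graviton}

As in ref.~\cite{P}, use the signature $(+,-,-,-)$ and put
\be\label{phi}
\vp=\frac{\mu}{2}\ln\frac{g}{\bar g}\,,
\ee
where $g=\det g_{\mu\nu}$, $\bar g$ is a nondynamical density of the same
weight, and $\mu>0$ is a constant. Describe the medium by three comoving
scalars $z^a$, with the identically conserved current
\be
\sqrt{-g}\,N^\mu=\epsilon^{\mu\nu\rho\lambda}\,
\partial_\nu z^1\partial_\rho z^2\partial_\lambda z^3,\qquad
N^\mu=nU^\mu,\qquad U\cdot U=1,
\ee
and the specific entropy $\si=\si(z)$. Thus $\nabla\cdot N=0$ and
$\dot\si=0$, a dot standing for $U\cdot\nabla$. For a multicomponent
medium, $\si$ may also include the relative concentrations. The gradient
of $\vp$ enters through two invariants,
\be
Z=U\cdot\partial\vp,\qquad
X=\frac12\,\partial\vp\cdot\partial\vp\le\frac12 Z^2 .
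\ee
Take the action
\be\label{I}
I=\int\Big(-\frac12M_P^2R-V(\vp)+L(n,\si,Z,X)\Big)\sqrt{-g}\,d^4x ,
\ee
with the cosmological term included in $V$. The function $L$ is arbitrary
and smooth for $n>0$. Following ref.~\cite{P}, we admit $\vp$ without
derivatives only in the potential. The theory of that paper is
\be\label{lin}
L=X-e(n,\si)-F(n,\si)Z .
\ee
Below, subscripts on $L$ and similar functions denote partial
derivatives, primes on $e$ and $F$ denote $\partial/\partial n$, and the
argument $\si$ is omitted.

\paragraph{Equations of motion}

Let first $\vp$ be treated as an independent scalar. With the densities
$\sqrt{-g}N^\mu$ fixed, one has
$\de n=\frac12 n(g_{\mu\nu}-U_\mu U_\nu)\de g^{\mu\nu}$ and
$\de Z=\frac12 ZU_\mu U_\nu\de g^{\mu\nu}$. The energy-momentum tensor
and the variational derivative with respect to $\vp$ are then
\bea
T_{\mu\nu}&=&(ZL_Z-nL_n)U_\mu U_\nu+L_X\partial_\mu\vp\,\partial_\nu\vp
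-(L-nL_n-V)g_{\mu\nu},\nn\\
\Sigma&=&-\nabla\cdot(L_X\partial\vp+L_ZU)-V_\vp .\label{T}
\eea
Denote by $\Sigma_a$ the variational derivatives with respect to $z^a$.
For independent $\vp$ the action is generally covariant, whence
\be\label{Noether}
\nabla^\mu T_{\mu\nu}=-\Sigma\,\partial_\nu\vp-\Sigma_a\partial_\nu z^a .
\ee
Actually, eq.~(\ref{phi}) gives
$\de\vp=-\frac12\mu g_{\mu\nu}\de g^{\mu\nu}$, and the equations of the UC
theory are\footnote{The conservation of the whole r.h.s.\ of the gravity
equation, used in ref.~\cite{P} for the medium, follows from the Bianchi
identity. It cannot replace the equations $\Sigma_a=0$.}
\be\label{UC}
M_P^2\Big(R_{\mu\nu}-\frac12Rg_{\mu\nu}\Big)
=T_{\mu\nu}-\mu\Sigma\,g_{\mu\nu},\qquad \Sigma_a=0 .
\ee
The Bianchi identity and eq.~(\ref{Noether}) yield
$\mu\,\partial\Sigma+\Sigma\,\partial\vp=0$, i.e.,
$\mu\Sigma=-\lambda e^{-\vp/\mu}$ with a constant~$\lambda$. Therefore
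eqs.~(\ref{UC}) are equivalent to the generally covariant equations for
the independent fields $g_{\mu\nu}$, $z^a$ and $\vp$, with $V$ replaced by
\be\label{W}
W=V+\lambda e^{-\vp/\mu},
\ee
written in coordinates where eq.~(\ref{phi}) holds. This is the known
reduction of the UC theories~\cite{BD,ABGV,P2}, unaffected by the
distortion of the medium.

Suitable coordinates always exist near an initial surface $t=0$. Indeed,
given a solution in the coordinates $(t,{\bf x})$, it is enough to pass to
the time $x^0(t,{\bf x})$ defined by
\be\label{time}
\int_0^{x^0}\!\sqrt{-\bar g}\,(u,{\bf x})\,du=
\int_0^t \big(e^{-\vp/\mu}\sqrt{-g}\,\big)(u,{\bf x})\,du .
\ee
Further, a diffeomorphism relating the fields $g_{\mu\nu}$ and $\vp$ of
two UC solutions preserves the volume
$e^{-\vp/\mu}\sqrt{-g}\,d^4x=\sqrt{-\bar g}\,d^4x$, and so is a UC
transformation. We may thus work with the generally covariant form.

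\section{Continuous medium}

\paragraph{Short waves}

The equations for $z^a$ and $\vp$ contain no second derivatives of the
metric, and $T_{\mu\nu}$ contains no second derivatives at all. Hence in
harmonic coordinates the characteristics consist of the light cone and of
those of the fields $z^a$, $\vp$ in a given metric.

Call a \emph{state} the set of values of $n$, $\si$, $U^\mu$ and
$\partial_\mu\vp$ at a point. Go to a locally inertial rest frame of the
medium, where $\partial_\mu\vp=(Z,\bq)$. The characteristic matrix for a
covector $k_\mu=(\omega,\bk)$ is the matrix of the quadratic form
$Q=d^2L/d\tau^2|_{\tau=0}$ in the amplitudes $(\bxi,\zeta)$, the
derivative being taken along the line (see, e.g., ref.~\cite{Chr})
\be
\partial_\mu z^a\to\partial_\mu z^a-\tau k_\mu\,\xi^i\partial_i z^a,\qquad
\partial_\mu\vp\to\partial_\mu\vp+\tau k_\mu\zeta .
\ee
Put $\kappa=\bk\cdot\bxi$ and $A=\zeta+\bq\cdot\bxi$. Along this line one
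has exactly $N^0=n(1-\tau\kappa)$ and ${\bf N}=\tau n\omega\bxi$. So, up to
$O(\tau^3)$,
\bea
n(\tau)&=&n\Big(1-\tau\kappa-\frac12\tau^2\omega^2\bxi^2\Big),\nn\\
Z(\tau)&=&Z+\tau\omega A+\tau^2\Big(\omega\kappa A
+\frac12Z\omega^2\bxi^2\Big),\label{exp}\\
X(\tau)&=&X+\tau\zeta(\omega Z-\bk\cdot\bq)
+\frac12\tau^2\zeta^2(\omega^2-\bk^2).\nn
\eea

For a unit vector $\bk$, write $Q(\omega)=\omega^2Q_2+\omega Q_1-Q_0$. The
forms $Q_2$ and $Q_0$ give the kinetic and gradient energies of a short
wave. As usual, the state is called \emph{stable} if $Q_2>0$ (no ghosts)
and $Q_0\ge0$ for all $\bk$ (no negative gradient energy). It is called
\emph{causal} if all the roots of $\det Q(\omega)=0$ are real and satisfy
$|\omega|\le1$.

In a stable state the roots are real. Indeed, $Q(\omega)y=0$ implies the
quadratic equation $y^\dagger Q(\omega)y=0$, whose coefficients are real
and whose discriminant is non-negative. Further, on any nonzero real
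vector the function $Q(\omega)/\omega=\omega Q_2+Q_1-Q_0/\omega$ is
strictly increasing for $\omega>0$. Hence $Q(1)\ge0$ excludes roots
$\omega>1$. If, on the contrary, $Q(1)$ has a negative eigenvalue, such a
root exists, since $Q(\omega)>0$ at large $\omega$. The negative roots are
covered by reversing $\bk$. Thus \emph{a stable state is causal if and
only if $Q\ge0$ for all the null covectors}.

\paragraph{Distorted medium}

Consider the Lagrangians
\be\label{LE}
L=X-\cE(n,Z),
\ee
with an arbitrary function $\cE$, and introduce
\be\label{coef}
w=n\cE_n-Z\cE_Z,\quad B=n^2\cE_{nn},\quad
b=n\cE_{nZ}-\cE_Z,\quad K=-\cE_{ZZ}.
\ee
By eq.~(\ref{T}), the medium is then a perfect fluid with
\be\label{rhop}
\rho=\cE-Z\cE_Z,\qquad p=n\cE_n-\cE,\qquad \rho+p=w .
\ee
Substitution of eq.~(\ref{exp}) gives
\be\label{Q}
Q=(\omega^2-\bk^2)\zeta^2+w\omega^2\bxi^2-B\kappa^2
+2b\,\omega\kappa A+K\omega^2A^2 .
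\ee
On the light cone, the first term drops out. The amplitude $\zeta$ then
enters only through $A$, which may be taken as an independent variable, so
that $\bq$ disappears altogether. With $\bxi_\perp=\bxi-\kappa\bk$, one has
\bea
Q(1)&=&w\bxi_\perp^2+(w-B)\kappa^2+2b\kappa A+KA^2,\nn\\
Q_2&=&\zeta^2+w\bxi^2+KA^2,\qquad Q_0\ =\ \zeta^2+B\kappa^2 .
\eea
The condition $Q_2>0$ at $\zeta=0$, $\bxi\perp\bq$ requires $w>0$. The
conditions $Q_0\ge0$ and $Q(1)\ge0$ are read off directly. The last one
implies $K\ge0$, which together with $w>0$ ensures $Q_2>0$. One arrives at
the criterion:

\medskip\noindent
\emph{Whatever the spatial gradient $\bq$, a state of the
theory~(\ref{LE}) is stable and causal if and only if}
\be\label{adm}
w>0,\qquad B\ge0,\qquad
\cM\equiv\begin{pmatrix}w-B&b\\ b&K\end{pmatrix}\ge0 .
\ee
A smooth function $\cE$ which obeys eq.~(\ref{adm}) for all $n>0$ and all
real $Z$ will be called \emph{admissible}. Such a function is convex in
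$n$ and concave in $Z$.

\paragraph{Linear interaction}

For eq.~(\ref{lin}) one has $K=0$ and $b=nF'-F$, so that
$\det\cM=-b^2$. If $b\equiv0$, then $F=nf(\si)$ and the interaction is the
total divergence $\nabla\cdot(f\vp N)$. Otherwise, \emph{at a density where
$b\ne0$, no state of the theory~(\ref{lin}) is both stable and causal}.

To see the size of the effect, put $\bq=0$. The longitudinal waves of
eq.~(\ref{Q}) obey
\be\label{disp}
\big((1+K)\omega^2-1\big)(w\omega^2-B)=b^2\omega^2 .
\ee
At $K=0$, $w>0$ and $B\ge0$, the larger root satisfies
$\omega^2\ge1+b^2/w$. Mixing with sound pushes the scalar graviton, which
was luminal, out of the light cone.\footnote{The homogeneous dispersion
relation is a particular case of those in refs.~\cite{KT,BGJP}. A similar
mechanism makes a luminal scalar superluminal in the theories beyond
Horndeski~\cite{MRV}.}

\paragraph{General interaction}

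Return to an arbitrary $L$, and define its restriction to $\bq=0$:
\be
\tilde\cE(n,Z)=-L(n,Z,Z^2/2).
\ee
At $\bq=0$, eq.~(\ref{exp}) gives
$X(\tau)-\frac12Z(\tau)^2=-\frac12\tau^2(\zeta\bk+Z\omega\bxi)^2+O(\tau^3)$.
Therefore
\be\label{Qgen}
Q=\tilde w\omega^2\bxi^2-\tilde B\kappa^2+2\tilde b\,\omega\kappa\zeta
+\tilde K\omega^2\zeta^2-L_X(\zeta\bk+Z\omega\bxi)^2,
\ee
where the tilded quantities are given by eq.~(\ref{coef}) for $\tilde\cE$.
Let the state be stable and causal. From $Q_0\ge0$ one gets $\tilde B\ge0$
and $L_X\ge0$. Then $Q_2>0$ gives $\tilde w>0$. Finally, the last term of
eq.~(\ref{Qgen}) being non-positive, $Q(1)\ge0$ gives $\tilde\cM\ge0$. Thus
\emph{if all the states of an arbitrary Lagrangian $L$ are stable and
causal, the function $\tilde\cE$ is admissible}.

In particular, let $L=-e-FZ+L_XX+\frac12KZ^2+\dots$ near
$\partial\vp=0$, and let the sound speed $c_s^2=ne''/e'$ be less than
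unity. Then eq.~(\ref{Qgen}) at $Z=0$ requires
\be\label{Kbound}
K\ge\frac{(nF'-F)^2}{ne'(1-c_s^2)}\,.
\ee
Causality thus forces the presence of the terms quadratic in
$\partial\vp$, which were neglected in ref.~\cite{P}.

\paragraph{Energy function}

Let $K>0$. Pass from $Z$ to $j=\cE_Z$ and express the energy density as
$E(n,j)=\cE-Zj$, so that $E_j=-Z$ and $E_n=\cE_n$. For the Hessian form of
$E$ one finds
\be\label{hess}
d^2E=\cE_{nn}\,dn^2+\frac1K\,(\cE_{nZ}\,dn-dj)^2 .
\ee
Introduce the linear operators
\be
D=n\,\partial_n+j\,\partial_j,\qquad \cC=2D-D^2 .
\ee
The quantity $\cC E$ equals $DE$ minus the value of $d^2E$ on the vector
$(dn,dj)=(n,j)$. Hence
\be\label{C}
DE=w,\qquad \cC E=w-B-b^2/K,
\ee
and eq.~(\ref{adm}) takes the form
\be\label{admE}
d^2E\ge0,\qquad DE>0,\qquad \cC E\ge0 .
\ee
These are the conditions for an ordinary fluid with two charges, $n$ and
$j$, to be thermodynamically stable and to have subluminal sound at
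fixed $j/n$. Note that
\be\label{ray}
\frac{d^2E(tn,tj)}{d(t^2)^2}=-\frac{(\cC E)(tn,tj)}{4t^4}\,,
\ee
so the last condition means that $E$ is concave in $t^2$ along the rays.

\section{Causal completion}

Given $e$ and $F$, call their \emph{completion} any Lagrangian
\be\label{compl}
L(n,Z,X)=-e(n)-F(n)Z+O\big((\partial\vp)^2\big)
\ee
all of whose states are stable and causal. Let $e$ and $F$ be smooth for
$n>0$, and let the undistorted fluid be warm and not stiff:
\be\label{hyp}
e(0+)=0,\qquad e'>0,\qquad 0<c_s^2\le c_*^2<1,\qquad
\lim_{n\to\infty}e/n=\infty ,
\ee
with a constant $c_*$. Convexity gives $e\le ne'$. The function $2e-ne'$
vanishes at $n=0$ and increases, since $ne''<e'$. Also, integrating
$ne''\le c_*^2e'$ one gets $e'(n)\ge e'(1)n^{c_*^2}$ for $n\le1$. Thus
\be\label{eprop}
e\le De\le2e,\qquad \cC e\ge(1-c_*^2)e,\qquad
\lim_{n\to0}e/n^2=\infty .
\ee

\paragraph{Necessary conditions}

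Let $\cE$ be any admissible function with $\cE(n,0)=e$ and
$\cE_Z(n,0)=F$. By Sec.~3, every completion provides one, namely
$\tilde\cE$. For $\varepsilon>0$, the function
$\cE-\frac12\varepsilon Z^2$ is admissible too. Indeed, $B$ is unchanged,
$w$ grows by $\varepsilon Z^2$, and $\cM$ grows by the non-negative matrix
$\varepsilon(Z,1)^T(Z,1)$. Since now $K\ge\varepsilon$, the energy function
\be
E(n,j)=\max_Z\Big(\cE(n,Z)-\frac12\varepsilon Z^2-Zj\Big)
\ee
is smooth in the whole half-plane $n>0$. At $j=F(n)$ one has $Z=0$, $E=e$
and $DE=ne'$. A concave function lies below its tangent, so
eq.~(\ref{ray}) gives $E(tn,tF)\le e+\frac12(t^2-1)ne'$. Letting
$\varepsilon\to0$, one obtains for all $n>0$, $t>0$ and $Z$
\be\label{star}
\cE(tn,Z)\le e(n)+tZF(n)+\frac12(t^2-1)\,ne'(n).
\ee

Consider high densities and put $t=1$. The l.h.s., being convex in $n$, is
bounded from below by a linear function of $n$. Since $e/n\to\infty$, it
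follows that $\liminf_{n\to\infty}(1+ZF/e)\ge0$ for every real $Z$. This
is possible only if $F/e\to0$.

Consider low densities and suppose that
$\ell=\limsup_{n\to0}F^2/e$ is positive or infinite. Choose a sequence
$n\to0$ along which $F^2/e\to\ell$ and $F$ has a fixed sign $\pm$. By
eq.~(\ref{eprop}), $n/|F|\to0$ along it. In eq.~(\ref{star}), put $Z=\mp1$
and $t=c/|F|$ with any $c>0$. Using $ne'\le2e$, one gets in the limit
\be\label{low}
\cE(0+,\mp1)\le-c+c^2/\ell .
\ee
By convexity, the limit on the l.h.s.\ exists and is not $-\infty$. Taking
$c$ large, one concludes that $\ell<\infty$. Thus a completion requires
\be\label{crit}
F^2=O(e)\ \ \mbox{as}\ \ n\to0,\qquad\quad
F=o(e)\ \ \mbox{as}\ \ n\to\infty .
\ee

In a Lagrangian~(\ref{LE}), one may wish in addition that the medium leave
no trace in the vacuum, i.e., that $\cE(0+,Z)=0$. Then eq.~(\ref{low})
fails at small $c$, so that necessarily
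\be\label{crit0}
F^2=o(e)\ \ \mbox{as}\ \ n\to0 .
\ee

\paragraph{Majorant}

Conversely, let eq.~(\ref{crit}) hold. We shall construct a function
$E(n,j)$ which obeys eq.~(\ref{admE}) strictly, grows faster than $|j|$,
and has at each $n$ the minimum $e(n)$ at $j=F(n)$. The first step is an
auxiliary function $Y$, which grows faster than $|j|$ but does not exceed
$e$ on the curve $j=F(n)$.

For $r=r_0+r_1n$, with $r_0>0$ and $r_1\ge0$, put
\be
y_r=\sqrt{r^2+j^2}-r,\qquad u=r_0/\sqrt{r^2+j^2}\le1 .
\ee
The function $y_r$ is convex in $(n,j)$, has $\partial_j^2y_r>0$, and obeys
$0\le y_r\le\min(j^2/r,|j|)$. It is homogeneous of the first degree in
$(r,j)$, while $Dr=r-r_0$. Hence $Dy_r=(1+u)y_r$, and the value of
$d^2y_r$ on $(n,j)$ is
$r_0^2\,\partial_r^2y_r=u^2j^2/\sqrt{r^2+j^2}\le2u^2y_r$. It follows that
\be\label{y}
0\le Dy_r\le2y_r,\qquad \cC y_r\ge(1+u-2u^2)y_r\ge0 .
\ee

For each $i=1,2,\dots$, there is a constant $a_i\ge2^i$ such that
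$y_{a_i}\le2^{-i-1}e$ on the whole curve $j=F(n)$. Indeed, at sufficiently
large $n$ this follows from $y_r\le|F|=o(e)$. On the remaining interval
$F^2/e$ is bounded, and it suffices to use $y_r\le F^2/r$ with $a_i$ large.
Put
\be\label{Y}
Y=\sum_i y_{a_i}.
\ee

If eq.~(\ref{crit0}) holds too, increase $a_i$ so that also
$y_{1+a_in}\le2^{-i-1}e$ on the curve, and add $\sum_i y_{1+a_in}$ to $Y$.
The required bound is now automatic both at large $n$ and at small $n$,
where $y_{1+a_in}\le F^2=o(e)$. On the compact interval in between, it is
reached by taking $a_i$ large.

On compact subsets of $n>0$, the $i$th terms and each of their derivatives
are $O(1/a_i)$. So $Y$ is smooth. It is convex, even in $j$, vanishes at
$j=0$, and satisfies
\be\label{Yprop}
Y_{jj}>0,\qquad 0\le DY\le2Y,\qquad \cC Y\ge0,\qquad Y(n,F(n))\le e(n).
\ee
Each term of eq.~(\ref{Y}) has unit slope at infinity. Hence
$Y/|j|\to\infty$ as $|j|\to\infty$, uniformly in $n$. When the second sum
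is present, each of its terms tends to $y_1$ as $n\to0$, so that
$Y\to\infty$ in this limit for any $j\ne0$.

\paragraph{Construction}

Fix a smooth function $h(s)$ with $h=0$ for $s\le1$, $h''>0$ for $1<s<2$,
and $h'=1$ for $s\ge2$. It obeys $h\ge s-2$ and
$0\le sh'-h=\int_1^s xh''(x)\,dx\le2$. With a constant $0<\de\le1/4$, put
\be
E_*=e+\de\,e\,h(s),\qquad s=Y/e .
\ee
Then $E_*\ge\max(e,\de Y)$, and $E_*=e$ in the band $s\le1$, which contains
the curve $j=F(n)$. Denoting $\theta=1-\de(sh'-h)\ge1/2$, one finds
\bea
d^2E_*&=&\theta\,e''dn^2+\de\,h'\,d^2Y+\de\,h''\,(dY-s\,de)^2/e,\nn\\
\cC E_*&=&\theta\,\cC e+\de\,h'\,\cC Y-\de\,h''\,(DY-sDe)^2/e .
\eea
The first line shows that $d^2E_*\ge\frac12e''dn^2$ everywhere and that
$d^2E_*$ is positive definite outside the band. In the second line,
$h''\ne0$ only for $s<2$, where both $DY$ and $sDe$ lie between $0$ and
$4e$. Therefore
\be
\cC E_*\ge\Big(\frac12(1-c_*^2)-16\,\de\max h''\Big)e>0,
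\ee
once $\de$ is chosen small enough.

It remains to make the function strictly convex in $j$ inside the band.
Take a locally finite family of smooth functions $\vartheta_i(n)$, with
compact supports in $n>0$ and without a common zero. Put $x=j-F(n)$, and
choose $R_i$ so that the part of the band over the support of
$\vartheta_i$ lies in $|x|<R_i$. Let $\eta_i(x)\ge0$ be smooth, have
compact support and equal $x^2$ for $|x|\le R_i$. Define
\be
\Phi_i=\vartheta_i^2(n)\,\eta_i(x),\qquad E_i=E_*+\de_i\Phi_i .
\ee
For $|x|\le R_i$, one has
\be
d^2\Phi_i=2\vartheta_i^2\,dj^2+\vartheta_i\,O(1)\,dn\,dj+O(1)\,dn^2
\ge\vartheta_i^2\,dj^2-C_i\,dn^2,
\ee
with a constant $C_i$. For small $\de_i>0$, the negative term is dominated
by $\frac12e''dn^2$ on the support of $\vartheta_i$. The rest of the
support of $\Phi_i$ is contained in a compact set outside the band, where
$d^2E_*$ is uniformly positive definite. Likewise, $\cC E_*$ is uniformly
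positive on the whole support. Hence, for $\de_i$ small enough,
$\cC E_i>0$ and $d^2E_i\ge0$ everywhere, with $d^2E_i$ positive definite
wherever $\vartheta_i\ne0$. The conditions being linear, the function
\be
E=\sum_{i\ge1}2^{-i}E_i=E_*+\sum_{i\ge1}2^{-i}\de_i\Phi_i
\ee
has $d^2E>0$ and $\cC E>0$, and thereby $DE>0$, in the whole half-plane.
It is smooth, the last sum being locally finite. Moreover,
$E\ge\max(e,\de Y)$ and $E(n,F)=e$. So the Legendre transform
\be\label{final}
\cE(n,Z)=\min_j\big(E(n,j)+Zj\big)
\ee
is smooth for all $n>0$ and all $Z$, and $\cE=e+FZ+O(Z^2)$. By
eqs.~(\ref{hess}) and (\ref{C}), it has $B>0$, $K>0$ and $\det\cM>0$, and
is admissible.

Finally, let eq.~(\ref{crit0}) hold, and fix $Z$ and $j_0>0$. For small $n$
one has $\de Y(n,j_0)\ge|Z|j_0$. By convexity, $\de Y\ge|Zj|$ for all
$|j|\ge j_0$. Hence $-|Z|j_0\le\cE\le e+FZ$ for such $n$. Since $j_0$ is
arbitrary, $\cE(0+,Z)=0$.

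Altogether, the following has been proved.

\medskip\noindent
\emph{For a fluid obeying eq.~(\ref{hyp}), the interaction
$F\,U\cdot\partial\vp$ has a completion, among all the Lagrangians
$L(n,Z,X)$, if and only if}
\[
F^2=O(e)\ \ \mbox{as}\ \ n\to0,\qquad\quad
F=o(e)\ \ \mbox{as}\ \ n\to\infty .
\]
\emph{The completion can then be chosen as $L=X-\cE(n,Z)$, with $B>0$ and
$\cM>0$. It can be so chosen with $\cE$ vanishing in the vacuum if and
only if, in addition, $F^2=o(e)$ as $n\to0$.}

\medskip
So far $\si$ was fixed. If the assumptions hold uniformly on compact sets
of $\si$, all the constants above can be chosen uniformly on such sets.
The resulting functions $E$ are then glued by a partition of unity
in~$\si$, because the required properties survive convex combinations.

\paragraph{Perfect fluid}

Take the energy function of ref.~\cite{P}, $e=mn+C(\si)n^\gamma$, with
$m>0$, $C>0$ and $1<\gamma<2$. It obeys eq.~(\ref{hyp}). A formfactor
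$F\propto n^\alpha$ has a completion exactly for
\be
1/2\le\alpha<\gamma ,
\ee
and one of the form~(\ref{LE}) vanishing in the vacuum exactly for
$1/2<\alpha<\gamma$. Of the forms studied in ref.~\cite{BTW}, a constant
$F\ne0$ cannot be completed by any terms of higher order, while
$F\propto\sqrt e$ is the borderline case.

The quadratic terms alone do not suffice for this range. Indeed, for
$\tilde\cE=e+FZ-\frac12K(n)Z^2$, the condition $\tilde B\ge0$ at all $Z$
requires $K''\le0$ and $F''^{\,2}\le2e''|K''|$. A non-negative concave
function on the half-line has $\int\min(n,1)|K''|\,dn<\infty$. For
$\alpha\ne1$, this restricts one to $\gamma/2<\alpha<(1+\gamma)/2$.

The fluid must be warm. For dust, $e=mn$, the quantity $\tilde B\ge0$
vanishes at $Z=0$. So does its derivative in $Z$, whence $F''=0$. The
derivation of eq.~(\ref{low}) remains valid and gives $F(0+)=0$. Thus
\emph{for exact dust only the trivial formfactor $F\propto n$ has a
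completion}.

\paragraph{Cauchy problem}

Let $\cE$ be admissible with $B>0$, as it is for the completion
constructed. Since $np_n=B$ and $p_Z=b$, the pressure may be used instead
of $n$. Take as unknowns $p$, $U^\mu$, $\si$, $\vp$ and a covector
$\pi_\mu$, which stands for $\partial_\mu\vp$, with $Z=U\cdot\pi$. Put
\be
\nu=(\dot p-b\dot Z)/B,\qquad S=b\nu-K\dot Z,\qquad
P_\mu^\rho=\de_\mu^\rho-U_\mu U^\rho ,
\ee
and consider the first-order system
\bea
\nu+\nabla\cdot U&=&0,\label{s1}\\
-w\dot U_\mu+P_\mu^\rho(\partial_\rho p-S\pi_\rho)&=&0,\label{s2}\\
U_\mu(\nabla\cdot\pi-S+W_\vp)
-U^\rho(\nabla_\rho\pi_\mu-\nabla_\mu\pi_\rho)&=&0,\label{s3}\\
\dot\si=0,\qquad \dot\vp-Z&=&0 .\label{s4}
\eea

This system is equivalent to the equations of Sec.~2 for the medium
and~$\vp$. First, $\dot\si=0$ gives $\nu=\dot n/n$. So eq.~(\ref{s1}) is
the continuity equation, and $S=\nabla\cdot(jU)$ with $j=\cE_Z$. Next, the
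part of eq.~(\ref{s3}) along $U$ is the scalar equation. Its transverse
part and eq.~(\ref{s4}) say that the 1-form $\pi-d\vp$ and its exterior
derivative are annihilated by $U$. The form is thus Lie-transported along
the flow and remains zero if it is zero initially. Finally,
eq.~(\ref{s2}) is the transverse part of $\nabla^\mu T_{\mu\nu}=0$. The
part along $U$ reads $\dot\rho+w\nabla\cdot U=-ZS$ and holds identically,
because $\dot\rho=\cE_n\dot n-Z\,U\cdot\partial j$. By
eq.~(\ref{Noether}), these relations give $\Sigma_a=0$.

Multiply eqs.~(\ref{s1})--(\ref{s3}), respectively, by the variations
$\hat p$, $\hat U^\mu$ and $\hat\pi^\mu$, with $U\cdot\hat U=0$, and add.
Put $\hat Z=U\cdot\hat\pi+\hat U\cdot\pi$ and
$\hat\nu=(\hat p-b\hat Z)/B$. The terms with $\nu$ and $S$ combine into
\be
\hat p\,\nu-\hat ZS=B\hat\nu\nu+K\hat Z\dot Z .
\ee
The principal part is therefore symmetric, and is the polarization of the
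current
\be
J^\mu=\big(B\hat\nu^2+K\hat Z^2-w\,\hat U\cdot\hat U\big)U^\mu
+2\hat p\,\hat U^\mu
+\big(2(U\cdot\hat\pi)\hat\pi^\mu-(\hat\pi\cdot\hat\pi)U^\mu\big).
\ee
Eqs.~(\ref{s4}) add to it the term $(\hat\si^2+\hat\vp^2)U^\mu$. The form
$U\cdot J$ is positive definite. For a null $k$ with $k\cdot U=1$, the last
bracket contributes a non-negative term to $k\cdot J$. The rest, minimized
over $\hat U$, is not less than
\be
B\hat\nu^2+K\hat Z^2-(B\hat\nu+b\hat Z)^2/w .
\ee
This is non-negative by the Cauchy--Schwarz inequality, since
$B+b^2/K\le w$ (at $K=0$, use $b=0$ and $B\le w$). Any future timelike
covector is a positive multiple of $U$ plus a future null or zero
covector. Hence the system is symmetric hyperbolic with respect to every
spacelike surface, in every state.

In harmonic coordinates, the gravity equations form a symmetric hyperbolic
system for $g_{\mu\nu}$ and its first derivatives~\cite{FM}. These
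derivatives enter eqs.~(\ref{s1})--(\ref{s4}) only algebraically, and
$T_{\mu\nu}$ is algebraic in the unknowns. So the joint system is symmetric
hyperbolic too. A quasilinear system of this type with smooth coefficients
has for smooth data a unique local smooth solution, which depends
continuously on the data~\cite{Kato}. The harmonic condition propagates,
as usual, since $T_{\mu\nu}$ is conserved and the constraints hold
initially~\cite{FM}. Returning to the UC form by eq.~(\ref{time}), one
concludes:

\medskip\noindent
\emph{For any $\lambda$ and any smooth initial data with $n>0$ which obey
the gravitational constraints, the completed UC theory has a local smooth
solution, unique up to UC transformations. No signal leaves the light
cone. There is no restriction on the size of $n$ or $\partial\vp$.}

\paragraph{Dark matter}

Let $\cE$ be admissible. Its concavity in $Z$ and eq.~(\ref{rhop}) give
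$\rho\ge e$. Thus a causal distortion can only add to the gravitating mass
of the medium. One may ask whether this lets even a massless scalar
graviton, $W={\rm const}$, serve as the DM.

In a homogeneous isotropic universe, the scalar equation then integrates
to $j-Z=\psi n$, with a constant $\psi$. Apart from the constant $W$, the
total energy density is $\rho_{\rm tot}=\rho+\frac12Z^2$. In the linear
theory with $F=\beta\sqrt e$ and $\psi=0$, one gets
$\rho_{\rm tot}=(1+\beta^2/2)e$. The field keeps forever a fixed share of
the matter, this being the matter-like critical point of ref.~\cite{BTW}.

In an admissible theory this is impossible. Let $e/n\to m>0$ as $n\to0$.
The relation $j-Z=\psi n$ is the condition for the maximum in
\be
\rho_{\rm tot}=\max_Z\Big(\cE(n,Z)-\frac12Z^2-\psi nZ\Big).
\ee
Eq.~(\ref{low}) applies and gives $F\to0$. Since $\cE\le e+FZ$, one has
$\cE(0+,Z)\le0$. By convexity in $n$, it follows that
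$\cE(n,Z)\le(n/n_1)\big(e(n_1)+F(n_1)Z\big)$ for any $n_1\ge n$. Hence
\be
\frac{e(n)}{n}\le\frac{\rho_{\rm tot}}{n}\le\frac{e(n_1)}{n_1}
+\frac n2\Big(\frac{F(n_1)}{n_1}-\psi\Big)^2 .
\ee
Letting first $n\to0$ and then $n_1\to0$, one finds
$\rho_{\rm tot}/e\to1$. Thus \emph{in a theory~(\ref{LE}) which is stable
and causal in all states, the share of a massless scalar graviton in the
homogeneous matter tends to zero under unlimited expansion}. A lasting
homogeneous DM component requires a nonconstant $W$, due either to the
potential $V$ or to the integration constant $\lambda$.

\section{Conclusion}

The Lagrangian description of a medium in the field of the scalar graviton
has been brought to a causal and well-posed form. The linear distortion is
inconsistent with stability and causality as it stands. For a warm fluid,
it can be repaired in all states exactly when $F^2=O(e)$ at low density
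and $F=o(e)$ at high density. By the reduction of Sec.~2, the same holds
for any scalar field of GR with such an interaction.

The bounds on $F$ express the requirement that the theory be valid in all
states. An effective theory meant for a limited range of $n$ and $Z$ has
to obey only the local conditions, such as eqs.~(\ref{adm}) and
(\ref{Kbound}). The existence of solutions is established locally in time
and for $n>0$. Shock waves and the boundary between the medium and the
vacuum remain to be studied.

\end{document}
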